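\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{defii}{Definition}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\qed}{\hfill$\square$}

\title{On the 10-parametric family of linear-quadratic Poisson pencils on $\gl(3)^*$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Panasyuk and Shevchishin found a 10-parametric family of quadratic Poisson structures on $\gl(3)^*$ compatible with the Lie--Poisson structure. We give a short proof of their theorem that uses neither a computer nor decompositions of tensor products. The parameter is a ternary cubic form, and the Jacobi identity has degree three in it. Hence it is enough to treat products of three linear forms. For such a product the bivector is the Sklyanin bracket on an algebra of pairs of triangular matrices. The tables defining the family are replaced by two matrix formulas.
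\end{abstract}

\section*{Introduction}

Two Poisson bivectors span a \emph{Poisson pencil} if their Schouten bracket vanishes. Such pencils are a standard source of commuting functions. A quadratic Poisson bivector forms a pencil with its linearization at any of its zeros, and the following case was singled out in \cite{PS}.

\begin{defii}\rm
A quadratic Poisson bivector on $\gl(n)^*=\sll(n)^*\oplus\K^*$, where $\K=\RR$ or $\CC$, is \emph{centrally linearizable} (CL) if it vanishes at a nonzero point of the second summand and has the Lie--Poisson bivector as its linearization there.
\end{defii}

Among the examples are the bracket of Sklyanin \cite{Skl} for $n=2$ and its elliptic generalizations \cite{KLO}. Another is the bracket of Sokolov \cite{So} for $n=3$, which is related to the elliptic Calogero--Moser system.

The main result of Panasyuk and Shevchishin \cite[Theorems 6.1, 6.2]{PS} extends the last example to a family with 10 parameters. Let $P$ be the Lie--Poisson bivector on $\sll(3)^*$. They exhibit a 10-dimensional module $W^*$ of quadratic vector fields and a 27-dimensional module $U$ of quadratic polynomials with the following property. For each $X\in W^*$ there is $Q\in U$ such that
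$$
[[X,P],[X,P]]=2P(Q)\wedge P,
$$
and $[X,P]-P(Q)\wedge\frac{\partial}{\partial x_0}+x_0P$ is a CL Poisson bivector on $\gl(3)^*$. Here $x_0$ is the central coordinate.

We know of two earlier proofs. The one in \cite{PS} relies on the decomposition of $S^2(W^*)$, on the Veronese embedding, and on two Schouten squares in eight variables. These squares are found by direct calculations that are not displayed; Maple and LiE are used in that paper. An additional rank argument supplies the rest of the Jacobi identity. The journal version \cite{BPS} also relates the family to normal forms of ternary cubics\footnote{We have seen only the abstract of \cite{BPS}. All references to statements and formulas are to \cite{PS}.}.

The second proof is due to Panasyuk and Skrypnyk \cite{PSk}. By a long calculation in components they obtain a CL bracket on $\gl(n)^*$ from any pair of tensors $(c,b)$ obeying a linear-quadratic equation. For $n=3$ they parametrize $c$ by cubic forms and tabulate $b$, leaving the equation to a direct check.

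Our proof consists of two observations. Call a product of three independent linear forms a \emph{triangle}.
\begin{enumerate}
\item The whole Jacobi identity has degree at most 3 in the cubic form, whereas the Hesse pencil contains 4 triangles. So only the form $z_1z_2z_3$ has to be considered.
\item For this form $\gl(3)^*$ is an associative algebra of pairs of triangular matrices. Up to a factor, the bivector is the Lie derivative of $P$ along the vector field $y\mapsto y^2$, and this derivative is a Sklyanin bracket.
\end{enumerate}
The only calculations in coordinates are with one explicit $3\times3$ matrix.

Several ingredients are borrowed. Lemma \ref{ext} and the idea of reducing the problem to special vectors by equivariance come from \cite{PS}. The parametrization by cubic forms appears in \cite{BPS,PSk}. Up to conventions, our operator $R_f$ is the tensor $c$ of \cite{PSk}, and the shift by $h$ in Section \ref{main} is one of their gauge transformations. Lemma \ref{tri} is a classical fact on the Chow variety (cf.\ \cite[\S 7]{La}, and \cite{AD} for the Hesse pencil). Section \ref{skl} applies the standard theory of $r$-matrices and Manin triples \cite{STS,Dr} to an associative algebra, as in \cite{LP,OR,BB}. The use of the fields $y\mapsto y^k$ to connect $r$-matrix brackets is also known, cf.\ \cite{OR,Li}. Our contribution is the two observations above and the resulting proof. We prove all the auxiliary statements as well.

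Section \ref{pre} fixes the notation and contains two elementary lemmas. Section \ref{skl} treats the algebra of triangular pairs. In Section \ref{mod} we write $X$ and $Q$ in closed form, and in Section \ref{main} we prove the theorem. The other results of \cite{PS}, such as the description of the Casimir functions, are not discussed.

\section{Preliminaries on bivectors and cubic forms}
\label{pre}

A point of $\sll(3)^*$ is a traceless matrix $L$. The bivector $P$ is given on the functions $\ell_A(L)=\tr(AL)$ by $\{\ell_A,\ell_B\}=\ell_{[A,B]}$. The matrix units yield the coordinates $x_{ij}=L_{ji}$. We denote by $E$ the Euler vector field on $\sll(3)^*$.

A point of $\gl(3)^*$ is a pair $(L,x_0)$, where $x_0$ is any fixed nonzero multiple of the trace. Put $\partial_0=\partial/\partial x_0$. Objects on $\sll(3)^*$ are extended to $\gl(3)^*$ independently of $x_0$. In this way $P$ becomes the Lie--Poisson bivector of $\gl(3)^*$.

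The Schouten bracket is normalized as follows: $[Y,\cdot]$ is the Lie derivative for a vector field $Y$, and for polyvectors $A,B$ of degrees $k,l$
\begin{gather*}
[A,B]=-(-1)^{(k-1)(l-1)}[B,A],\\
[A,B\wedge C]=[A,B]\wedge C+(-1)^{(k-1)l}B\wedge[A,C].
\end{gather*}
The hamiltonian vector field $P(q):=[P,q]=\{\cdot,q\}$ has the value $[\nabla q,L]$ at $L$, where the gradient refers to the trace form.

\begin{lemm}\label{ext}
Given a vector field $X$ and a function $q$ on $\sll(3)^*$, put $\widetilde X=X+q\partial_0-x_0E$, $\pi=[X,P]$ and $\pi_2=[\widetilde X,P]$. Then
\begin{align}
\pi_2&=\pi-P(q)\wedge\partial_0+x_0P,\label{pi2}\\
[\pi_2,\pi_2]&=[\pi,\pi]-2P(q)\wedge P-2[\pi,P(q)]\wedge\partial_0.\label{jac}
\end{align}
\end{lemm}

\noindent The Leibniz rule gives (\ref{pi2}), because $[E,P]=-P$ and $P$ commutes with $x_0$ and $\partial_0$. Since $[P,[P,\cdot]]=0$, the bivector $P$ also commutes with $\pi$ and $P(q)$. Therefore only three brackets between the summands of (\ref{pi2}) can be nonzero:
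$$
[\pi,\pi],\qquad [\pi,P(q)\wedge\partial_0]=[\pi,P(q)]\wedge\partial_0,\qquad [P(q)\wedge\partial_0,x_0P]=P(q)\wedge P.
$$
This gives (\ref{jac}). \qed

\begin{lemm}\label{tri}
Let $F$ be a polynomial map of degree at most $3$ from the space of complex ternary cubic forms to a vector space. If $F$ vanishes on all triangles, then $F=0$.
\end{lemm}

\noindent By continuity $F$ vanishes on every product of three linear forms. For linear forms $u,v,w$ consider
$$
p(t)=F(u^3+v^3+w^3-3t\,uvw).
$$
The coefficient of $t^3$ in $p$ is the same as in $F(-3t\,uvw)\equiv0$, so $\deg p\le2$. If $t^3=1$, the argument of $F$ is the product $\prod_{\zeta^3=1}(u+\zeta v+\zeta^2tw)$. Thus $p$ has three roots and vanishes identically. Taking $t=0$, we see that $F$ vanishes on all sums of three cubes.

Cubes span the space of cubic forms, so we can choose a basis of cubes. Then $F$ vanishes on each 3-dimensional coordinate subspace. A monomial of degree at most 3 involves at most three coordinates, whence $F=0$. \qed

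\section{The Sklyanin bracket on pairs of triangular matrices}
\label{skl}

Let $D=\Mat_3(\CC)\times\Mat_3(\CC)$. Let $\A\subset D$ be the 9-dimensional associative subalgebra of pairs $y=(y_+,y_-)$ of the form
$$
y_+=\begin{pmatrix}d_1&*&*\\0&d_2&*\\0&0&d_3\end{pmatrix},\qquad
y_-=\begin{pmatrix}d_2&0&0\\ *&d_3&0\\ *&*&d_1\end{pmatrix}.
$$
In $\A$ the equality $y_+=y_-$ holds only for scalar matrices. Hence the formulas
\begin{equation}\label{coord}
L=\tfrac16(y_+-y_-),\qquad x_0=\tfrac13(d_1+d_2+d_3)
\end{equation}
identify $\A$ with $\gl(3,\CC)^*$. The vector field $Z(y)=y^2$ on $D$ is tangent to $\A$.

\begin{theo}\label{square}
The bivector $[Z,P]$ on $\A=\gl(3,\CC)^*$ is Poisson.
\end{theo}

\noindent Put $\tau(y)=\tr y_+-\tr y_-$. The form $\langle a,b\rangle=\tau(ab)$ on $D$ is symmetric and nondegenerate. We use it to take gradients and to regard elements of $D$ as linear functions. The subalgebra $\A$ is isotropic, since $\tau|_{\A}=0$. We have
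$$
D=\Delta\oplus\fa\oplus\fz,
$$
where $\Delta=\{(A,A)\mid\tr A=0\}$, $\fa=\{y\in\A\mid x_0=0\}$, and $\fz$ is the 2-dimensional centre of $D$. Both $\Delta$ and $\fa$ are isotropic Lie subalgebras orthogonal to $\fz$. Let $T$ act on the three summands by $1$, $-1$ and $0$ respectively. Then $\omega(a,b)=\langle Ta,b\rangle$ is skew-symmetric. Define bivectors $\eta_1,\eta_2$ on $D$ by the following brackets of linear functions:
\begin{align*}
\{a,b\}_1(y)&=\langle y,[Ta,b]+[a,Tb]\rangle=\omega(a,[b,y])+\omega([a,y],b),\\
\{a,b\}_2(y)&=\omega(ya,yb)-\omega(ay,by).
\end{align*}
We claim that
\begin{enumerate}
\item $\eta_1$ is tangent to $\A$ and restricts to $P/3$;
\item $[Z,\eta_1]=2\eta_2$;
\item $\eta_2$ is Poisson.
\end{enumerate}
As $Z$ is tangent to $\A$, Items 1 and 2 show that $\eta_2$ is tangent to $\A$ and restricts to $[Z,P]/6$. The theorem then follows from Item 3.

To prove Item 1, let $(A,A),(B,B)$ be the $\Delta$-components of $a,b$. Then $a|_{\A}=6\ell_A+\mathrm{const}\cdot x_0$, and similarly for $b$. Moreover, $[Ta,b]+[a,Tb]\in2([A,B],[A,B])+\fa$. Hence
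$$
\{a,b\}_1|_{\A}=12\,\ell_{[A,B]}=\tfrac13\{a|_{\A},b|_{\A}\}.
$$

To prove Item 2, note that the function $Za=\langle a,y^2\rangle$ has the gradient $ay+ya$, and that $[ay+ya,y]=[a,y^2]$. The terms with $y^2$ therefore cancel in the Lie derivative:
\begin{align*}
&Z\{a,b\}_1-\{Za,b\}_1-\{a,Zb\}_1\\
&\qquad=-\omega(ay+ya,by-yb)-\omega(ay-ya,by+yb)=2\{a,b\}_2.
\end{align*}

Item 3 is the usual Jacobi identity for the Sklyanin bracket \cite{STS}, and we recall its proof. The gradient of $\{a,b\}_2$ is
$$
g=bT(ya)-aT(yb)+T(by)a-T(ay)b,
$$
and $\{\{a,b\}_2,c\}_2=\tau(gyT(cy))-\tau(ygT(yc))$ is a sum of eight terms. Write $m(a,b,c)=\tau(yT(ay)bT(yc))$. Four of the terms are
$$
m(a,b,c)-m(c,a,b)+m(c,b,a)-m(b,a,c),
$$
and they disappear in the cyclic sum over $a,b,c$. The cyclic sum of the other four is
\begin{equation}\label{yb}
Y(ya,yb,yc)-Y(ay,by,cy),\qquad\text{where}\quad Y(a,b,c)=\sum_{\mathrm{cycl}}\langle a,[Tb,Tc]\rangle .
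\end{equation}
For eigenvectors $a,b,c$ of $T$ with eigenvalues $\alpha,\beta,\gamma$ we have
$$
Y(a,b,c)=(\alpha\beta+\beta\gamma+\gamma\alpha)\langle a,[b,c]\rangle.
$$
The second factor vanishes if one of the vectors is central, or if all three lie in $\Delta$ or in $\fa$. In all other cases the first factor equals $-1$. Thus $Y(a,b,c)=-\tau(a[b,c])$ identically, and (\ref{yb}) vanishes by the cyclic invariance of $\tau$. \qed

\section{Quadratic vector fields and polynomials attached to a cubic form}
\label{mod}

We first recall the two $\sll(3)$-modules of \cite{PS}. The module $W^*$ is generated by the vector field $X_0$ defined by
\begin{equation}\label{X0}
\begin{gathered}
X_0x_{11}=6x_{11}(x_{33}-x_{22}),\\
X_0x_{12}=6(x_{11}x_{12}-x_{13}x_{32}),\qquad X_0x_{21}=6(x_{23}x_{31}-x_{22}x_{21})
\end{gathered}
\end{equation}
and by cyclic permutations of the indices. This is the first formula in the Appendix of \cite{PS}, after substituting $y_{i3}=x_{ii}-x_{33}$ and using $\sum x_{ii}=0$. The other basis vectors $X_1,\ldots,X_9$ are obtained there from $X_0$ by the action of $\sll(3)$.

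The module $U$ is the irreducible module generated by any of the squares $x_{ij}^2$, $i\ne j$. It contains the polynomials
$$
q_{ij}=x_{ij}x_{ji}-\tfrac12(x_{ii}-x_{jj})^2=-\tfrac14\{x_{ji},\{x_{ji},x_{ij}^2\}\}.
$$

Now let $f(z_1,z_2,z_3)$ be a cubic form over $\K$, let $f_{jlm}$ be its third partial derivatives, and let $\varepsilon_{ikl}$ be the Levi-Civita symbol. Define a matrix $R=R_f(L)$ by
$$
R_{ij}=\sum_{k,l,m}\varepsilon_{ikl}\,f_{jlm}\,L_{mk}
$$
and put
\begin{equation}\label{XQ}
X_f(L)=-\tfrac12(LR+RL),\qquad Q_f(L)=-\tfrac12\tr R^2 .
\end{equation}
The sum $\tr(LR)=\sum\varepsilon_{ikl}f_{jlm}L_{ji}L_{mk}$ changes sign under $(i,j)\leftrightarrow(k,m)$, so it is zero. Hence $X_f$ is a quadratic vector field on $\sll(3)^*$. The maps $f\mapsto X_f$ and $f\mapsto Q_f$ are linear and quadratic respectively. Both are $SL(3)$-equivariant, since they are built from tensor contractions.

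For $f=z_1z_2z_3$ the definition gives
\begin{equation}\label{R}
R=\begin{pmatrix}L_{22}-L_{33}&L_{12}&-L_{13}\\-L_{21}&L_{33}-L_{11}&L_{23}\\L_{31}&-L_{32}&L_{11}-L_{22}\end{pmatrix}.
\end{equation}
Since $\sum_{i<j}(L_{ii}-L_{jj})^2=3\sum_iL_{ii}^2$ for traceless $L$, in this case
\begin{equation}\label{trR}
\tr R^2=-2(q_{12}+q_{13}+q_{23})=4\sum_iL_{ii}^2-\tr L^2.
\end{equation}

\begin{lemm}\label{ident}
The map $f\mapsto X_f$ is an isomorphism of the space of cubic forms onto $W^*$, and $Q_f\in U$ for every $f$.
\end{lemm}

\noindent For the matrix (\ref{R}), the entries $(1,1)$, $(2,1)$, $(1,2)$ of $-\frac12(LR+RL)$ are
$$
L_{11}(L_{33}-L_{22}),\qquad L_{11}L_{21}-L_{31}L_{23},\qquad L_{32}L_{13}-L_{22}L_{12}.
$$
The other entries follow by cyclic symmetry. Comparison with (\ref{X0}) gives $X_0=6X_{z_1z_2z_3}$. The cubic forms make up an irreducible module, so the first assertion follows.

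By (\ref{trR}), equivariance and homogeneity, $Q_f\in U$ for each complex triangle $f$. It remains to apply Lemma \ref{tri} to the map $f\mapsto Q_f\bmod U$. \qed

\section{The 10-parametric family of CL Poisson bivectors}
\label{main}

By Lemma \ref{ident}, the vector fields $X_b=b_0X_0+\cdots+b_9X_9$, $b\in\K^{10}$, of \cite{PS} are exactly the fields $X_f$. The next theorem therefore contains Theorems 6.1 and 6.2 of that paper, with (\ref{XQ}) in place of the table for $Q_b$.

\begin{theo}\label{mainth}
Let $f$ be a ternary cubic form over $\K=\RR$ or $\CC$. Then
\begin{enumerate}
\item the vector field $X_f\in W^*$ and the polynomial $Q_f\in U$ satisfy
\begin{equation}\label{basic}
[[X_f,P],[X_f,P]]=2P(Q_f)\wedge P,\qquad [[X_f,P],P(Q_f)]=0;
\end{equation}
\item for $\widetilde X_f=X_f+Q_f\partial_0-x_0E$, the bivector
$$
\pi_2(f):=[\widetilde X_f,P]=[X_f,P]-P(Q_f)\wedge\partial_0+x_0P
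$$
is a CL quadratic Poisson bivector on $\gl(3,\K)^*$, compatible with $P$.
\end{enumerate}
\end{theo}

\noindent The bivector $\pi_2(f)$ vanishes at the point $L=0$, $x_0=1$, and its linearization there is $[\partial_0,\pi_2(f)]=P$. It commutes with $P$ because $[P,[P,\cdot]]=0$. By (\ref{jac}), the two identities (\ref{basic}) together are equivalent to the vanishing of
$$
F(f):=[\pi_2(f),\pi_2(f)].
$$
So we only have to prove that $F=0$. All formulas have real coefficients, and we may take $\K=\CC$.

By (\ref{jac}) the map $F$ has degree at most 3. In view of Lemma \ref{tri}, we may assume that $f$ is a triangle. The condition $F(f)=0$ is $SL(3)$-invariant. It is also invariant under $f\mapsto tf$, $t\neq0$, since the map $(L,x_0)\mapsto(tL,x_0)$ takes $\widetilde X_{tf}$ to $\widetilde X_f$ and multiplies $P$ by a constant. Thus we may assume that $f=z_1z_2z_3$, so that $R$ is the matrix (\ref{R}).

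Put $h=\operatorname{diag}(2,0,-2)$ and
$$
M=x_0I+R+[h,L]=x_0I+\begin{pmatrix}L_{22}-L_{33}&3L_{12}&3L_{13}\\-3L_{21}&L_{33}-L_{11}&3L_{23}\\-3L_{31}&-3L_{32}&L_{11}-L_{22}\end{pmatrix}.
$$
The matrix $M+3L$ is upper triangular and $M-3L$ is lower triangular. Since $\tr L=0$, their diagonals are $(d_1,d_2,d_3)$ and $(d_2,d_3,d_1)$, where
$$
d_1=x_0+2(L_{11}-L_{33}),\quad d_2=x_0+2(L_{22}-L_{11}),\quad d_3=x_0+2(L_{33}-L_{22}).
$$
Hence $y_\pm=M\pm3L$ is the element of $\A$ with the coordinates (\ref{coord}). In these coordinates the vector field $Z(y)=y^2$ reads
\begin{align*}
ZL&=\tfrac16(y_+^2-y_-^2)=LM+ML=LR+RL+2x_0L+[h,L^2],\\
Zx_0&=\tfrac13(d_1^2+d_2^2+d_3^2)=x_0^2+4\sum_iL_{ii}^2=\tr R^2+x_0^2+\tr L^2,
\end{align*}
where the last equality is (\ref{trR}). As $[h,L^2]=[hL+Lh,L]$, this means that
$$
Z=-2\widetilde X_f+P(\tr(hL^2))+(x_0^2+\tr L^2)\,\partial_0 .
$$
The second summand is hamiltonian, and the third is $\partial_0$ multiplied by a Casimir function of $P$. Both preserve $P$. Therefore $\pi_2(f)=-\frac12[Z,P]$, which is Poisson by Theorem \ref{square}. \qed

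\begin{rema}\rm
The first identity in (\ref{basic}) determines $Q_f\in U$ uniquely. Indeed, $P$ has generic rank 6, so $P(q)\wedge P=0$ forces $q$ to be invariant, and $U$ contains no nonzero invariants. The same identity shows that the equivariant linear map $f\mapsto[X_f,P]$ is nonzero, hence injective. So different cubic forms give different bivectors.
\end{rema}

\begin{rema}\rm
The constants printed in \cite{PS} have to be renormalized before they are compared with (\ref{XQ}). For the field $X_0$ we get $Q=36(q_{12}+q_{13}+q_{23})$, while the coefficient printed there is $-6$. The ratio is $-\frac32\cdot4$. A footnote to \cite[Theorem 6.2]{PS} attributes the factor $-\frac32$ to the conventions of Maple, and the factor $4$ amounts to replacing $X_0$ by $X_0/2$. We have not compared the whole table of \cite{PS} with (\ref{XQ}) term by term.

Our constant can be confirmed independently of the proof above. Take $f=z_1z_2z_3$, replace $Q_f$ by $\kappa Q_f$ in $\widetilde X_f$, and denote the resulting bracket by $\{\,,\}_\kappa$. Then
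\begin{gather*}
\{x_{13},x_{32}\}_\kappa=d_3x_{12},\quad \{x_{13},x_{12}\}_\kappa=4x_{13}x_{12},\quad \{x_{32},x_{12}\}_\kappa=-2x_{32}x_{12},\\
\{d_3,x_{12}\}_\kappa=2d_3x_{12}+4(\kappa-1)(x_{11}-x_{22})x_{12}.
\end{gather*}
The Jacobi sum for $x_{13},x_{32},x_{12}$ equals $4(\kappa-1)(x_{11}-x_{22})x_{12}^2$, which vanishes only for $\kappa=1$.
\end{rema}

\end{document}
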